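\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ce}{\mathcal{C}^{\exp}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Distributions of $\Ce$-class are tempered]
{Distributions of $\Ce$-class are tempered: a {\L}ojasiewicz inequality for oscillatory integrals and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

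\begin{document}

\begin{abstract}
Let $\Ce$ be the smallest system of algebras that contains the globally subanalytic functions and their imaginary exponentials and is stable under parametric integration. Aizenbud, Cluckers, Raibaut and Servi introduced a corresponding class of distributions on $\R^n$ and asked whether all its members are tempered. We prove that they are, so that the Fourier transform is a bijection of the class. The best earlier result, due to Buggenhout, Stout and Vandebrouck, covered a subclass. The main step is a {\L}ojasiewicz inequality for functions of $\Ce$-class, which implies that a continuous function of this class on $\R^n$ has polynomial growth and is locally H\"older. We also prove that a distribution of $\Ce$-class on a subanalytic open set is a finite sum of derivatives of continuous functions of $\Ce$-class, and that it extends to $\R^n$ within the class. As an application, division by a non-zero polynomial is always possible in the class, and every non-zero differential operator with constant coefficients is surjective on it.
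\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Schwartz's theory, a distribution on $\R^n$ has a Fourier transform provided that it is tempered. For distributions that come from real algebraic or analytic geometry, temperedness usually rests on the inequalities of H\"ormander \cite{Hor58} and {\L}ojasiewicz \cite{Loj}. One form of these inequalities is the following. Here and below, \emph{subanalytic} means globally subanalytic, that is, definable in the o-minimal structure $\R_{\mathrm{an}}$.

Let $f:X\to\R$ and $w:X\to(0,1]$ be subanalytic, and assume that $f$ is bounded on $\{w\ge\eps\}$ for every $\eps>0$. Then there are $C$ and $N$ such that
\begin{equation}\label{eq:classical}
|f(x)|\le C\,w(x)^{-N},\qquad x\in X.
\end{equation}
In particular, a continuous subanalytic function on $\R^n$ has polynomial growth.

Fourier transforms of subanalytic functions are rarely subanalytic. They lie in the larger class $\Ce$ of Cluckers, Comte, Miller, Rolin and Servi \cite{CCMRS}, which contains all absolutely convergent oscillatory integrals with subanalytic phase and amplitude. Aizenbud, Cluckers, Raibaut and Servi \cite{ACRS} built a class of distributions on these functions, and proved that its members are holonomic and that it is stable under many natural operations. Their theorem on the Fourier transform assumes that the distribution is tempered, and they asked whether this assumption always holds (see the introduction of \cite{BSV}, where a partial answer is given).

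We answer this question by extending \eqref{eq:classical} to $\Ce$.

\section{Main results}\label{sec:results}

We begin with the two classes that occur in the statements. We write $\N=\{0,1,2,\ldots\}$, and use the convention $\dist(x,\emptyset)=+\infty$.

\begin{definition}[Functions of $\Ce$-class \cite{CCMRS,ACRS}]
Let $X$ be a subanalytic set. A function on $X$ is \emph{constructible} if it lies in the ring generated by the subanalytic functions and the logarithms of the positive ones. The ring $\Ce(X)$ is generated by the constructible functions, the functions $e^{\ii\phi}$ with $\phi:X\to\R$ subanalytic, and the functions
\[
\gamma_{h,\ell}(x)=\int_\R h(x,t)(\log|t|)^\ell e^{\ii t}\,dt,
\]
where $\ell\in\N$, the function $h:X\times\R\to\R$ is subanalytic, and $h(x,\cdot)\in L^1(\R)$ for all $x\in X$. (These integrals converge absolutely.)
\end{definition}

Fix a smooth function $\psi\in\Ce(\R^n)$ with $\int\psi=1$, supported in the closed unit ball. The usual bump function qualifies, since $e^{-|t|}$ is of $\Ce$-class \cite[Example~7.4]{CCMRS}. For a function $\theta$ on $\R^n$ and $\lambda>0$, put $\theta_\lambda(y)=\lambda^{-n}\theta(y/\lambda)$.

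\begin{definition}[Distributions of $\Ce$-class]
Let $\Omega\subset\R^n$ be open and subanalytic. A distribution $T$ on $\Omega$ is \emph{of $\Ce$-class} if its wavelet transform
\[
W_T(x,\lambda)=\la T,\psi_\lambda(\cdot-x)\ra,\qquad x\in\Omega,\quad 0<\lambda<\dist(x,\R^n\setminus\Omega),
\]
is a function of $\Ce$-class.
\end{definition}

For $\Omega=\R^n$ this is the notion of \cite{ACRS}. It is unaffected if $\psi$ is rescaled or $W_T$ is multiplied by a power of $\lambda$. Theorem~\ref{thm:structure} shows that it does not depend on $\psi$ at all.

\subsection{Temperedness}

\begin{theorem}\label{thm:tempered}
Every distribution of $\Ce$-class on $\R^n$ is tempered. The Fourier transform maps the space of these distributions bijectively onto itself.
\end{theorem}

\subsection{{\L}ojasiewicz inequality}

Theorem~\ref{thm:tempered} depends on the following result about functions.

\begin{theorem}\label{thm:Loj}
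Let $X\subset\R^n$ and $w:X\to(0,1]$ be subanalytic, and let $f\in\Ce(X)$. Assume that $f$ is bounded on $\{w\ge\eps\}$ for every $\eps>0$.
\begin{enumerate}[(a)]
\item There are $C>0$ and $N\in\N$ such that $|f|\le Cw^{-N}$ on $X$.
\item If moreover $f(x)\to0$ uniformly as $w(x)\to0$, then there are $C>0$ and an integer $N\ge1$ such that $|f|^N\le Cw$ on $X$.
\end{enumerate}
\end{theorem}

For a locally closed set $X$, put $\Delta_X(x)=\min\{1,\dist(x,\overline X\setminus X)\}$. For $w=\Delta_X/(1+|x|)$ the subsets $\{w\ge\eps\}$ of $X$ are compact, so part (a) gives the next statement.

\begin{corollary}\label{cor:growth}
If $X$ is locally closed and subanalytic, and $f\in\Ce(X)$ is continuous, then $|f(x)|\le C(1+|x|)^N\Delta_X(x)^{-N}$ on $X$ for some $C$ and $N$. In particular, $f$ has polynomial growth if $X$ is closed.
\end{corollary}

\begin{remark}[Lower bounds]
Unlike its subanalytic model, Theorem~\ref{thm:Loj} has no counterpart bounding $f$ from below. The function $e^{-1/t}$ on $(0,1]$ is positive, continuous and of $\Ce$-class, and it tends to $0$ faster than every power of $t$.
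\end{remark}

\subsection{Structure and extension}

Theorem~\ref{thm:tempered} is essentially the case $\Omega=\R^n$ of a more precise result.

\begin{theorem}\label{thm:structure}
For a distribution $T$ on a subanalytic open set $\Omega\subset\R^n$, the following are equivalent.
\begin{enumerate}[(i)]
\item $T$ is of $\Ce$-class.
\item $T$ is a finite sum $\sum_\gamma\partial^\gamma g_\gamma$ with continuous functions $g_\gamma\in\Ce(\Omega)$.
\item $T$ is the restriction of a tempered distribution of $\Ce$-class on $\R^n$.
\end{enumerate}
\end{theorem}

\begin{remark}[Compact support]
For $T$ with compact support, a representation as in (ii) is given in \cite[Theorem~B]{ACRS}. Theorem~\ref{thm:structure} assumes nothing about the support, the order or the growth of $T$.
\end{remark}

\subsection{Outline of the proofs of the main theorems}

To prove Theorem~\ref{thm:Loj} we first replace the integrals $\gamma_{h,\ell}$ by $C^\infty$ functions of bounded subanalytic maps (Proposition~\ref{prop:elim}). Resolution of singularities then turns $f$ into a \emph{normal sum} on a cube: a sum of oscillating exponentials times monomials and logarithms, with smooth coefficients.

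The central step is Proposition~\ref{prop:key}. It says that a normal sum that is bounded in each variable separately is bounded, by a quantity that is polynomial in finitely many derivatives of its data. We show that such a sum is the sum of a part whose terms are all bounded and a part whose coefficients are flat at the corner of the cube. The second part is estimated by induction on the dimension, after blowing up the corner. The variables on which $w$ degenerates can then be treated as parameters.

Applied to $W_T$, Theorem~\ref{thm:Loj} shows that $T$ has finite order, which gives the functions $g_\gamma$. A second application bounds the $g_\gamma$, and an explicit regularization extends them to $\R^n$.

Section~\ref{sec:prior} reviews earlier work, and Section~\ref{sec:cancel} illustrates the difficulties by examples. The proofs occupy Section~\ref{sec:proofs}. Section~\ref{sec:apps} contains the applications, and Section~\ref{sec:conclusion} lists some questions.

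\section{Prior and related work}\label{sec:prior}

\subsection{Prior results on growth and temperedness}

The closest earlier work is that of Buggenhout, Stout and Vandebrouck \cite{BSV}. They prove that a parametric supremum of a constructible (or power-constructible) function is comparable to a maximum of finitely many functions of the same kind. They deduce that constructible functions are polynomially bounded, and that a subclass of the distributions of $\Ce$-class is tempered. Their theorem on suprema does not cover the generators $e^{\ii\phi}$ and $\gamma_{h,\ell}$, and we do not use it. Local H\"older continuity of continuous constructible functions is proved by Li, Yang and Zhou \cite[Appendix~A]{LYZ}. Both papers use rectilinearization, as we do.

\subsection{Prior results on the class}

The class $\Ce$ is stable under taking real and imaginary parts, under composition with subanalytic maps, and under definition by cases on a finite subanalytic partition. We use these facts freely, together with two theorems of \cite{CCMRS}, also recalled in \cite[Section~2]{ACRS}.
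\begin{enumerate}
\item[(I)] \cite[Theorem~2.12]{CCMRS} For $f\in\Ce(X\times\R^k)$ there is $g\in\Ce(X)$ such that $g(x)=\int f(x,y)\,dy$ whenever $f(x,\cdot)\in L^1(\R^k)$.
\item[(L)] \cite[Proposition~7.7]{CCMRS} For $f\in\Ce(X\times\R)$ there is $g\in\Ce(X)$ such that $g(x)=\lim_{t\to+\infty}f(x,t)$ whenever this limit exists and is finite.
\end{enumerate}
By (L), applied to difference quotients, all derivatives of $\psi$ are of $\Ce$-class. We also use the theorem of Cluckers and Miller \cite[Theorem~1.3]{CM}: if $f$ is constructible and $f(x,\cdot)$ is integrable for all $x$, then $\int f(x,y)\,dy$ is constructible.

The use of averaging to separate different phases, as in Lemma~\ref{lem:indep}, goes back in this setting to the equidistribution arguments of \cite{CCMRS}. The telescoping identity in Lemma~\ref{lem:order} is a variant of the local reproducing formula of Rychkov \cite{Ry}. Distributions of $\Ce$-class were first studied over non-archimedean local fields \cite{CHLR,AC}. The division theorem of Section~\ref{sec:apps} is modelled on those of \cite{Hor58,Loj}, and its proof follows {\L}ojasiewicz's induction on the dimension of the support.

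\section{Termwise bounds and cancellation}\label{sec:cancel}

The usual proof of \eqref{eq:classical} observes that $\eps\mapsto\sup_{w\ge\eps}|f|$ is subanalytic. No such argument is available for $\Ce$, which is not contained in an o-minimal structure. Three examples show what has to be overcome.

\begin{enumerate}[1.]
\item (Cancellation.) By Proposition~\ref{prop:elim} below, every function of $\Ce$-class has a subanalytic majorant, obtained by estimating its terms one at a time. This majorant need not be locally bounded even if the function is continuous, as $(e^{\ii xy}-1)/y$ shows.

\item (Flat coefficients.) After resolution of singularities, the coefficients of a constructible function are analytic, so that cancellation can be read off from Taylor series. For $\Ce$ this fails. In $u_1^{-1}e^{-1/u_2}$, the coefficient of $u_1^{-1}$ has zero Taylor series at the origin, although the function is unbounded near the origin.

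\item (Indeterminate phases.) The function $(e^{\ii u_1/u_2}-1)/u_1$ on $(0,1]^2$ is bounded in each variable separately and unbounded on the diagonal. Hence Proposition~\ref{prop:key} needs a condition on the differences of the phases.
\end{enumerate}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:Loj}}

\subsubsection{Elimination of the integrals}

Let $\E(X)$ be the $\mathbb C$-algebra generated by the constructible functions, the functions $e^{\ii\phi}$ with $\phi$ subanalytic, and the functions $A\circ\zeta$, where $\zeta:X\to\R^k$ is a \emph{bounded} subanalytic map and $A\in C^\infty(\R^k,\mathbb C)$. Membership in $\E(X)$ can be checked on the pieces of a finite subanalytic partition.

In the next two proofs, $\int_a^\infty G(s)\,ds$ means $\lim_{\eps\to0^+}\int_a^\infty e^{-\eps s}G(s)\,ds$. This is the ordinary integral when $G$ is integrable.

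\begin{lemma}\label{lem:symbol}
Let $\sigma=\pm1$, and let $v(y,s)$ be smooth on $\R^k\times[1,\infty)$. Assume that for each $\alpha$ there is $M_\alpha$ such that $|\partial_y^\alpha\partial_s^jv|\le C_{\alpha j}s^{M_\alpha-j}$ for all $j$. Then there is $A\in C^\infty(\R^{k+1})$ with
\[
\int_1^\infty v(y,s)e^{\ii\sigma(s-1)/\eta}\,ds=A(y,\eta),\qquad 0<\eta\le1.
\]
\end{lemma}

\begin{proof}
For $K>M_0+1$, integrating by parts $K$ times shows that the left side exists and equals
\[
\sum_{j<K}(\ii\sigma\eta)^{j+1}\partial_s^jv(y,1)+(\ii\sigma\eta)^K\int_1^\infty\partial_s^Kv(y,s)\,e^{\ii\sigma(s-1)/\eta}\,ds.
\]
The derivative $\partial_y^\alpha\partial_\eta^l$ of the last term is bounded by $C\eta^{K-2l}\int_1^\infty s^{M_\alpha-K+l}ds$. As $K$ can be taken arbitrarily large, all derivatives of the left side are bounded on $\R^k\times(0,1]$. It therefore extends smoothly to $\R^k\times[0,1]$, and then to $\R^{k+1}$ by Whitney's extension theorem.
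\end{proof}

\begin{proposition}\label{prop:elim}
$\Ce(X)\subset\E(X)$.
\end{proposition}

\begin{proof}
It suffices to treat $\gamma_{h,\ell}$. Apply the subanalytic preparation theorem (\cite{Par,LR}; see also \cite[Section~3]{CCMRS}) to the functions $h$ and $|t|$. It gives a cell decomposition of $X\times\R$ with the following property. Each cell that is not a graph over its base becomes, after a substitution $t=\theta(x)+\sigma s$ with $\theta$ subanalytic and $\sigma=\pm1$, a set $\{x\in B,\ a(x)<s<b(x)\}$, where $a\ge0$ and $b$ is finite or identically $+\infty$. On this set there is a bounded subanalytic map
\[
\Xi(x,s)=\bigl(\zeta(x),\,c_1(x)s^{-1/p},\,c_2(x)s^{1/p}\bigr),
\]
with $p$ a positive integer, such that each of the two functions has the form $c(x)s^qU(\Xi(x,s))$. Here $c$ is subanalytic, $q$ is rational, and $U$ is analytic and nowhere zero near the closure of the image of $\Xi$.

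Graphs do not contribute to the integral, so we consider one cell as above. Since $\cos s$ and $\sin s$ are subanalytic on $[0,1]$, the part $s\le1$ contributes $e^{\ii\theta(x)}$ times a function with constructible real and imaginary parts, by \cite{CM}. Hence we may assume that $a\ge1$.

Expanding the logarithm, we write $h(\log|t|)^\ell$ as a finite sum of terms
\[
g(x)\,s^q(\log s)^kV(\Xi(x,s)),
\]
where $g$ is constructible and $q$ is the exponent of $h$. Multiplying by a cut-off function, we may take $V$ smooth and compactly supported on the whole space, so that the term is defined for all $s\ge1$. If $b=+\infty$, then either $h$ vanishes on the cell or $q<-1$, so we may integrate term by term.

Put $v_l(z,y_1,y_2,s)=s^q(\log s)^lV(z,y_1s^{-1/p},y_2s^{1/p})$. Applying $s\partial_s$ to the last factor replaces $V$ by another compactly supported smooth function, and a derivative in $(z,y_1,y_2)$ costs at most a factor $s^{1/p}$. So Lemma~\ref{lem:symbol} applies to $v_l$ and gives a smooth function $A_l$. For $\tau\ge1$, the substitution $s\mapsto\tau s$ yields
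\[
\int_\tau^\infty s^q(\log s)^kV(\Xi(x,s))e^{\ii\sigma s}ds
=e^{\ii\sigma\tau}\tau^{q+1}\sum_{l=0}^k\binom kl(\log\tau)^{k-l}A_l\bigl(\Xi(x,\tau),1/\tau\bigr).
\]
Take $\tau=a(x)$, and also $\tau=b(x)$ if $b$ is finite. By continuity in $s$, the map $x\mapsto(\Xi(x,\tau),1/\tau)$ is bounded, so the right side lies in $\E(B)$. The integral over $(a,b)$ is the first of these functions, or the difference of the two.
\end{proof}

\subsubsection{Rectilinearization}

Let $Q_m=(0,1]^m$, where $Q_0$ is a point. The next lemma is a standard consequence of Hironaka's theorems. We include the deduction because we need the sign condition on the exponents.

\begin{lemma}\label{lem:rect}
Let $g_1,\ldots,g_l$ be subanalytic functions on $X$. Then $X$ is covered by the images of finitely many maps $\pi:Q_m\to X$, with $m$ depending on $\pi$, such that each $g_j\circ\pi$ is either zero or of the form $u^\gamma U(u)$. Here $\gamma\in\N^m$ or $-\gamma\in\N^m$, and $U$ is analytic and nowhere zero near $[0,1]^m$.
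\end{lemma}

\begin{proof}
We use induction on $\dim X$. Add the coordinate functions to the list. After partitioning $X$, each $g_j$ is zero, or satisfies $0<|g_j|\le1$, or satisfies $|g_j|>1$. Discard the functions of the first kind and invert those of the third. Now $g=(g_1,\ldots,g_l)$ is bounded and injective, and its components have no zeros.

Let $Y=g(X)$ and let $Z$ be the closure of $\overline Y\setminus Y$. Then $\dim Z<\dim X$, so $g^{-1}(Z)$ is covered by induction. The graph of $\min\{1,\dist(\cdot,Z)\}$ over $\overline Y$ is compact and subanalytic. By the uniformization theorem \cite[Theorem~0.1]{BM}, it is the image of a compact analytic manifold $M$ under an analytic map $(h_1,\ldots,h_l,h_0)$. Where $h_0\ne0$, the point $(h_1,\ldots,h_l)$ lies in $Y\setminus Z$, and so no $h_j$ vanishes.

Discard the components of $M$ on which $h_0$ is identically zero. By \cite[Corollary~4.9]{BM}, after composing with a proper surjective analytic map we may assume that $h_0h_1\cdots h_l$ has normal crossings. So $M$ is covered by finitely many coordinate cubes $[-1,1]^k$, near each of which every $h_j$ is a monomial times a unit. The signs of the coordinates divide such a cube into $3^k$ copies of sets $Q_m$. On each of them $h_0$ vanishes everywhere or nowhere. On those where it vanishes nowhere, put $\pi=g^{-1}\circ(h_1,\ldots,h_l)$. These maps have the required form and cover $g^{-1}(Y\setminus Z)$.
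\end{proof}

\subsubsection{Normal sums}

\begin{definition}[Normal sums]
A \emph{normal sum} on $Q_m$ is an expression
\begin{equation}\label{eq:normal}
F(u)=(u_1\cdots u_m)^{-d}\sum_{j=1}^s e^{\ii\phi_j(u)}\sum_{\beta\in\N^m,\ |\beta|\le d}(\log u)^\beta A_{j\beta}(u),
\end{equation}
where $d\in\N$, $(\log u)^\beta=\prod_i(\log u_i)^{\beta_i}$, $A_{j\beta}\in C^\infty([0,1]^m)$, and the real functions $\phi_j$ satisfy
\[
\phi_j-\phi_k=u^{-\delta_{jk}}U_{jk},\qquad \delta_{jk}\in\N^m,\quad U_{jk}\in C^\infty([0,1]^m),
\]
with $U_{jk}$ nowhere zero on $[0,1]^m$ whenever $\delta_{jk}\ne0$. Its \emph{type} is the tuple $(m,s,d,(\delta_{jk}))$. It is \emph{reduced} if $\delta_{jk}\ne0$ for all $j\ne k$. We put
\[
|A|_N=\max_{j,\beta}\|A_{j\beta}\|_{C^N},\qquad |U|_N=1+\max_{j,k}\|U_{jk}\|_{C^N}.
\]
For $\mu\in\mathbb Z^m$, we denote by $c_{j\beta\mu}$ the coefficient of $u^\mu$ in the formal expansion of $(u_1\cdots u_m)^{-d}A_{j\beta}$ at the origin.
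\end{definition}

One may increase $d$ without changing $F$ or the $c_{j\beta\mu}$. Multiplying by a Laurent monomial, or fixing some of the variables, gives a normal sum again.

The relation $\delta_{jk}=0$ says that $\phi_j-\phi_k$ is bounded, so it is an equivalence relation. Choose one index $k$ in each class, and replace the terms of the class by a term with phase $\phi_k$ and coefficients $\sum_je^{\ii U_{jk}}A_{j\beta}$, where $j$ runs over the class. We call this \emph{merging}. It gives a reduced normal sum for the same function. The new type depends only on the old one, and the new coefficients have $C^N$ norm at most $C_N|U|_N^N|A|_N$.

\begin{lemma}\label{lem:indep}
Let $F$ be a bounded reduced normal sum, with $m\ge1$.
\begin{enumerate}[(a)]
\item If $m=1$ and $c_{j\beta\mu}\ne0$, then $\mu\ge\min\{\beta,1\}$. If moreover $F(u)\to0$ as $u\to0$, then $\mu\ge1$.
\item For every $m$, if $c_{j\beta\mu}\ne0$ then $\mu\in\N^m$.
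\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that some coefficient is non-zero. Choose $\mu$ minimal, and then $\beta$ maximal, such that the numbers $c_j=c_{j\beta\mu}$ are not all zero. Then
\[
F(u)=u^\mu(\log u)^\beta\Bigl(\sum_jc_je^{\ii\phi_j(u)}+o(1)\Bigr),\qquad u\to0.
\]
For $j\ne k$, let $\Phi(t)=(\phi_j-\phi_k)(e^{-t})=e^{\delta t}U_{jk}(e^{-t})$, where $\delta=\delta_{jk}\ge1$. For large $t$ we have $|\Phi'|\ge ce^{\delta t}$ and $|\Phi''|\le Ce^{\delta t}$, with $c>0$. An integration by parts shows that $\int_0^Re^{\ii\Phi}dt$ is bounded in $R$. Hence
\[
\lim_{R\to\infty}\frac1R\int_0^R\Bigl|\sum_jc_je^{\ii\phi_j(e^{-t})}\Bigr|^2dt=\sum_j|c_j|^2>0,
\]
and so $\limsup_{u\to0}|F(u)|/|u^\mu(\log u)^\beta|>0$. Since $F$ is bounded, $\mu\ge1$ or $\mu=\beta=0$. The second case is excluded if $F$ tends to $0$. By the choice of $(\mu,\beta)$, this proves the assertion for all coefficients.

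(b) Suppose that $c_{j\beta\mu}\ne0$ and that $\mu$ has a negative entry. Choose a compact box $B\subset(0,\infty)^m$ with non-empty interior such that $\omega\cdot\mu<0$ for $\omega\in B$. Only finitely many $\mu'\in\mathbb Z^m$ with entries at least $-d$ satisfy $\omega\cdot\mu'<0$ for some $\omega\in B$. So there is a rational $\omega\in B$ such that $\omega\cdot\mu'\ne\omega\cdot\mu$ for all $\mu'\ne\mu$ with entries at least $-d$, and such that the non-zero homogeneous polynomial
\[
p(\omega)=\sum_{|\beta'|=|\beta|}c_{j\beta'\mu}\,\omega^{\beta'}
\]
does not vanish at $\omega$. Rescale $\omega$ to have integer entries. Then $F(t^{\omega_1},\ldots,t^{\omega_m})$ is a bounded reduced normal sum in one variable. In it, the coefficient of $e^{\ii\phi_j}(\log t)^{|\beta|}t^{\omega\cdot\mu}$ is $p(\omega)\ne0$. As $\omega\cdot\mu<0$, this contradicts (a).
\end{proof}

A function on $Q_m$ is \emph{separately bounded} if it is bounded on each line in $Q_m$ parallel to a coordinate axis. The bound may depend on the line. For a normal sum \eqref{eq:normal} we define $\nu(\beta)\in\N^m$ by $\nu_i(\beta)=d+\min\{\beta_i,1\}$.

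\begin{lemma}\label{lem:divisible}
If the reduced normal sum $F$ is separately bounded, then the Taylor series of each $A_{j\beta}$ at the origin is divisible by $u^{\nu(\beta)}$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove divisibility by $u_1^{\nu_1(\beta)}$. Write $u=(u_1,v)$ and $\beta=(\beta_1,\beta')$. Say that $j\sim k$ if the first entry of $\delta_{jk}$ is zero. This means that $\phi_j-\phi_k$ is bounded on the line $v=(1,\ldots,1)$, so it is an equivalence relation. For $k$ in a set of representatives and $0\le b\le d$, put
\[
H_{kb}(u)=\sum_{j\sim k}e^{\ii(\phi_j-\phi_k)(u)}\sum_{\beta:\ \beta_1=b}(\log v)^{\beta'}A_{j\beta}(u).
\]
For fixed $v\in Q_{m-1}$ this is a smooth function of $u_1\in[0,1]$, and
\[
F(u_1,v)=u_1^{-d}\sum_ke^{\ii\phi_k(u_1,v)}\sum_b(\log u_1)^bH_{kb}(u_1,v)
\]
is a bounded reduced normal sum in $u_1$. By Lemma~\ref{lem:indep}(a), $H_{kb}(\cdot,v)$ vanishes at $0$ to order at least $e=d+\min\{b,1\}$, for every $v$.

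Differentiating the formula for $H_{kb}$ shows that $|\partial_{u_1}^eH_{kb}|\le C(u_2\cdots u_m)^{-L}$ on $Q_m$ for some $L\in\N$. By Taylor's formula in $u_1$, the function
\[
u_1^{-e}(u_2\cdots u_m)^LH_{kb}(u)
\]
is bounded on all of $Q_m$. It is a reduced normal sum in $m$ variables, with phases $\phi_j-\phi_k$ for $j\sim k$. Lemma~\ref{lem:indep}(b) now shows that $u_1^e$ divides the Taylor series of $A_{j\beta}$ whenever $j\sim k$ and $\beta_1=b$.
\end{proof}

\begin{proposition}\label{prop:key}
For each type there are $C$ and $N$ such that every separately bounded normal sum of that type satisfies
\[
\sup_{Q_m}|F|\le C\,|U|_N^N\,|A|_N.
\]
\end{proposition}

\begin{proof}
We use induction on $m$. The case $m=0$ is the triangle inequality. Let $m\ge1$. After merging, we may assume that $F$ is reduced. All constants below depend only on the type and on the orders of differentiation. Put $M=m(d+1)$.

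Fix $\beta$, and let $R_i$ be the operator that subtracts from a function its Taylor polynomial of degree less than $\nu_i(\beta)$ in the variable $u_i$, taken at $u_i=0$. Put
\[
A^+_{j\beta}=R_1\cdots R_mA_{j\beta},\qquad A^-_{j\beta}=A_{j\beta}-A^+_{j\beta}.
\]
The integral form of the remainder gives $|A_{j\beta}^+(u)|\le Cu^{\nu(\beta)}|A|_M$. Each $R_i$ loses at most $d$ derivatives, so $\|A^-_{j\beta}\|_{C^k}\le C_k|A|_{k+M}$. On Taylor series at the origin, $R_i$ deletes the monomials that are not divisible by $u_i^{\nu_i(\beta)}$. Hence $A^-_{j\beta}$ is flat at the origin, by Lemma~\ref{lem:divisible}.

Write $F=F^++F^-$ accordingly. Each function $(u_1\cdots u_m)^{-d}u^{\nu(\beta)}(\log u)^\beta$ is bounded on $Q_m$, so $|F^+|\le C|A|_M$. In particular, $F^-$ is separately bounded.

By symmetry it remains to bound $F^-$ where $u_m$ is the largest coordinate. There $u=(\rho v,\rho)$ with $0<\rho\le1$ and $v\in Q_{m-1}$. For fixed $\rho$, the function
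\[
G_\rho(v)=F^-(\rho v,\rho)
\]
is a separately bounded normal sum on $Q_{m-1}$. Its exponents are the $\delta_{jk}$ with the last entry removed, so its type does not depend on $\rho$. Let $N'$ be the integer that the induction hypothesis gives for this type.

In $G_\rho$ the functions $U_{jk}$ are replaced by $\rho^{-|\delta_{jk}|}U_{jk}(\rho v,\rho)$. These have $C^{N'}$ norm at most $\rho^{-D}|U|_{N'}$, where $D=\max|\delta_{jk}|$. The coefficients of $G_\rho$ are fixed linear combinations of the functions
\[
\rho^{-md}(\log\rho)^lA^-_{j\beta}(\rho v,\rho),\qquad 0\le l\le d.
\]
By flatness and Taylor's formula, their $C^{N'}$ norms are at most $C_K\rho^{K-md-1}|A|_{N'+K+M}$, for every $K\in\N$. Therefore
\[
\sup|G_\rho|\le C_K\,\rho^{K-md-1-DN'}\,|U|_{N'}^{N'}\,|A|_{N'+K+M}.
\]
The choice $K=md+1+DN'$ makes this bound independent of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Loj}]
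By Proposition~\ref{prop:elim}, $f=\sum_je^{\ii\phi_j}g_j\cdot(A_j\circ\zeta_j)$, with $\phi_j$ subanalytic, $g_j$ constructible, $\zeta_j$ bounded and subanalytic, and $A_j$ smooth. Apply Lemma~\ref{lem:rect} to $w$, the differences $\phi_j-\phi_k$, the components of the $\zeta_j$, and the subanalytic functions from which the $g_j$ are built. Since $w\le1$, it suffices to prove the estimates on the image of one map $\pi:Q_m\to X$.

A bounded function in our list has its exponent in $\N^m$. So $A_j\circ\zeta_j\circ\pi$ is smooth on $[0,1]^m$. Each logarithm becomes a linear form in $\log u_1,\ldots,\log u_m$ plus a smooth function. Each difference of phases is either smooth on $[0,1]^m$ or equal to $u^{-\delta}$ times a unit, with $\delta\in\N^m\setminus\{0\}$. Hence $F=f\circ\pi$ is a normal sum. Moreover, $w\circ\pi$ lies between two positive multiples of a monomial $u^\alpha$ with $\alpha\in\N^m$. Put
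\[
J=\{i:\alpha_i>0\},\qquad \Pi(u)=\prod_{i\in J}u_i,\qquad a=\max\{1,\alpha_1,\ldots,\alpha_m\},
\]
so that $\Pi^a\le u^\alpha\le\Pi$.

(a) Fix the variables $u_i$ with $i\in J$. On the resulting slice $w\circ\pi$ has a positive lower bound, so $F$ is a bounded normal sum in the other variables. Its type does not depend on the slice. For each $N$, the $C^N$ norms of its data are bounded by a constant times a negative power of $\Pi$, uniformly in the slice. Proposition~\ref{prop:key} gives $|F|\le C\Pi^{-L}\le C'(w\circ\pi)^{-L}$ for some $L$.

(b) The function $F$ is bounded on each line in a direction $i\notin J$. On a line in a direction $i\in J$ it tends to $0$ as $u_i\to0$. Merging on this line and applying Lemma~\ref{lem:indep}(a), we get $F=O(u_i|\log u_i|^d)$ as $u_i\to0$. It follows that the normal sum $F(u_1^2,\ldots,u_m^2)/\Pi(u)$ is separately bounded. By Proposition~\ref{prop:key} it is bounded. Thus $|F|\le C\Pi^{1/2}$, and $|F|^{2a}\le C'\,w\circ\pi$.
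\end{proof}

\subsection{Proof of Theorems~\ref{thm:tempered} and \ref{thm:structure}}

In the next two lemmas, $T$ is a distribution of $\Ce$-class on a subanalytic open set $\Omega$.

\begin{lemma}\label{lem:order}
There is $L\in\N$ such that $T$ has order at most $L$ on all of $\Omega$.
\end{lemma}

\begin{proof}
Let $X=\{(x,\lambda):x\in\Omega,\ 0<\lambda\le\Delta_\Omega(x)/2\}$ and $w=\lambda/(1+|x|)$. The subsets $\{w\ge\eps\}$ of $X$ are compact, and $W_T$ is continuous. By Theorem~\ref{thm:Loj},
\begin{equation}\label{eq:W}
|W_T(x,\lambda)|\le C(1+|x|)^N\lambda^{-N}\quad\text{on }X.
\end{equation}
Put $L=N+1$. Since $\widehat\psi(0)=1$, there is a polynomial $p$ such that $\theta=p(\partial)\psi$ satisfies $\widehat\theta(\xi)=1+O(|\xi|^L)$ at $0$. The functions
\[
\eta=\theta_{1/2}-\theta,\qquad \eta'=p(\partial/2)\eta,\qquad \eta''=p(\partial)\eta
\]
are supported in the unit ball, and their moments of order less than $L$ vanish. We have
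\begin{equation}\label{eq:tele}
\theta_{\lambda/2}*\theta_{\lambda/2}-\theta_\lambda*\theta_\lambda
=(\theta_{\lambda/2}+\theta_\lambda)*\eta_\lambda
=\psi_{\lambda/2}*\eta'_\lambda+\psi_\lambda*\eta''_\lambda.
\end{equation}

Let $K\subset\Omega$ be compact and $\lambda_0=\frac14\min_K\Delta_\Omega$. For a test function $\varphi$ supported in $K$ and $0<\lambda\le\lambda_0$, put $h(\lambda)=\la T,\theta_\lambda*\theta_\lambda*\varphi\ra$. Then $h(\lambda)\to\la T,\varphi\ra$ as $\lambda\to0$, and $|h(\lambda_0)|\le C_K\|\varphi\|_{C^0}$. By \eqref{eq:tele},
\[
h(\lambda/2)-h(\lambda)=\int W_T(x,\lambda/2)\,(\eta'_\lambda*\varphi)(x)\,dx+\int W_T(x,\lambda)\,(\eta''_\lambda*\varphi)(x)\,dx.
\]
The two convolutions are supported within distance $\lambda$ of $K$, where \eqref{eq:W} applies. By Taylor's formula and the vanishing of the moments, they are bounded by $C\lambda^L\|\varphi\|_{C^L}$. Hence $|h(\lambda/2)-h(\lambda)|\le C_K\lambda\|\varphi\|_{C^L}$. Summing over $\lambda=2^{-k}\lambda_0$ gives $|\la T,\varphi\ra|\le C_K'\|\varphi\|_{C^L}$.
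\end{proof}

Thus $T$ extends continuously to the space $C^L_c(\Omega)$ of compactly supported $C^L$ functions. The next lemma uses (L) in the manner of \cite{ACRS}.

\begin{lemma}\label{lem:family}
Let $Z$ be subanalytic and let $\varphi\in\Ce(Z\times\R^n)$, with $\varphi(z,\cdot)\in C^L_c(\Omega)$ for every $z\in Z$. Then $z\mapsto\la T,\varphi(z,\cdot)\ra$ belongs to $\Ce(Z)$.
\end{lemma}

\begin{proof}
Extend $W_T$ by zero. For each $z$ we have $\psi_\lambda*\varphi(z,\cdot)\to\varphi(z,\cdot)$ in $C^L_c(\Omega)$, so
\[
\la T,\varphi(z,\cdot)\ra=\lim_{\lambda\to0}\int W_T(x,\lambda)\varphi(z,x)\,dx.
\]
The integrand is integrable when $\lambda$ is small in terms of $z$. Apply (I) and then (L).
\end{proof}

\begin{lemma}\label{lem:radius}
Let $B\subset\R^k$ be open and subanalytic, let $g:B\to(0,\infty)$ be continuous and subanalytic, and let $p\in\N$. There is a subanalytic $C^p$ function $r$ on $B$ with $0<r<g$.
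\end{lemma}

\begin{proof}
By \cite[Theorem~C.11]{DM}, the closed set $\R^k\setminus B$ is the zero set of a subanalytic $C^p$ function $h$ on $\R^k$. Put $w=h^2(1+h^2)^{-1}(1+|x|^2)^{-1}$. The sets $\{w\ge\eps\}$ are compact subsets of $B$, so $1/g\le Cw^{-N}$ by \eqref{eq:classical}. Take $r=w^N/(2C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
(i)$\Rightarrow$(ii). Take $L$ from Lemma~\ref{lem:order}. The function
\[
E(x)=\prod_{i=1}^n\frac{\max\{x_i,0\}^{L+1}}{(L+1)!}
\]
is semi-algebraic and $C^L$, and $\partial^\alpha E$ is the Dirac mass at $0$ for $\alpha=(L+2,\ldots,L+2)$. Let $p=|\alpha|+L$. By Lemma~\ref{lem:radius}, choose a subanalytic $C^p$ function $r$ on $\Omega$ with $0<r<\Delta_\Omega$, and put
\[
\chi(x,y)=\max\{1-|x-y|^2/r(x)^2,\,0\}^{p+1}.
\]
This function is $C^p$ on $\Omega\times\R^n$, and $\chi(y,y)=1$. For $\varphi\in C_c^\infty(\Omega)$ and $y\in\Omega$, the Leibniz rule gives
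\begin{equation}\label{eq:repr}
\varphi(y)=(-1)^{|\alpha|}\int E(x-y)\,\partial_x^\alpha\bigl(\chi(x,y)\varphi(x)\bigr)dx
=\sum_{\gamma\le\alpha}\int K_\gamma(x,y)\,\partial^\gamma\varphi(x)\,dx,
\end{equation}
where $K_\gamma(x,y)=(-1)^{|\alpha|}\binom\alpha\gamma E(x-y)\partial_x^{\alpha-\gamma}\chi(x,y)$. Each $K_\gamma$ is subanalytic and $C^L$. The function $K_\gamma(x,\cdot)$ is supported in the closed ball with centre $x$ and radius $r(x)$, which lies in $\Omega$. Hence $x\mapsto K_\gamma(x,\cdot)$ is continuous from $\Omega$ to $C^L_c(\Omega)$. So
\[
g_\gamma(x)=(-1)^{|\gamma|}\la T,K_\gamma(x,\cdot)\ra
\]
is continuous, and it is of $\Ce$-class by Lemma~\ref{lem:family}. Applying $T$ to \eqref{eq:repr} gives $T=\sum_\gamma\partial^\gamma g_\gamma$.

(ii)$\Rightarrow$(iii). By Corollary~\ref{cor:growth}, there are $C$ and $N$ with $|g_\gamma(y)|\le C(1+|y|)^N\Delta_\Omega(y)^{-N}$ for all $\gamma$. By definable choice, there is a subanalytic map $q$ that assigns to each $y\in\Omega$ with $\Delta_\Omega(y)<1$ a nearest point of $\R^n\setminus\Omega$. For a smooth function $\varphi$ on $\R^n$ and $y\in\Omega$, put $R\varphi(y)=\varphi(y)$ if $\Delta_\Omega(y)=1$, and otherwise
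\[
R\varphi(y)=\varphi(y)-\sum_{|\beta|<N}\frac{\partial^\beta\varphi(q(y))}{\beta!}\,(y-q(y))^\beta.
\]
In both cases
\[
|R\varphi(y)|\le C\,\Delta_\Omega(y)^N\max\{|\partial^\beta\varphi(z)|:\ |\beta|\le N,\ |z-y|\le1\}.
\]
Therefore the integrals in
\[
\la\widetilde T,\varphi\ra=\sum_\gamma(-1)^{|\gamma|}\int_\Omega g_\gamma(y)\,R(\partial^\gamma\varphi)(y)\,dy
\]
converge absolutely for Schwartz functions $\varphi$, and they define a tempered distribution. It extends $T$, since $R$ acts as the identity on $C_c^\infty(\Omega)$. For $\varphi=\psi_\lambda(\cdot-x)$ the integrands are of $\Ce$-class in $(x,\lambda,y)$. By (I), $\widetilde T$ is of $\Ce$-class.

(iii)$\Rightarrow$(i). The function $W_T$ is the restriction of the wavelet transform of the extension to a subanalytic set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tempered}]
The first assertion is the implication (i)$\Rightarrow$(iii) of Theorem~\ref{thm:structure} for $\Omega=\R^n$.

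That the Fourier transform of a tempered distribution of $\Ce$-class is of $\Ce$-class is proved in \cite{ACRS}. It also follows by applying (I) twice to the formula
\[
W_{\widehat T}(x,\lambda)=\sum_\gamma\int g_\gamma(\xi)\Bigl(\int(\ii y)^\gamma e^{-\ii\xi\cdot y}\psi_\lambda(y-x)\,dy\Bigr)d\xi,
\]
in which the $g_\gamma$ from (ii) have polynomial growth and the inner integrals are Schwartz functions of $\xi$. So the Fourier transform maps the class into itself. It is bijective because its fourth power is a non-zero multiple of the identity.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{H\"older continuity}

Part (b) of Theorem~\ref{thm:Loj} gives the {\L}ojasiewicz inequality in its most familiar form.

\begin{corollary}
Let $X$ be compact and subanalytic, and let $f\in\Ce(X)$ be continuous. If $g:X\to\R$ is continuous and subanalytic and $g^{-1}(0)\subset f^{-1}(0)$, then $|f|^N\le C|g|$ on $X$ for some $C$ and $N\ge1$. Moreover, $f$ is H\"older continuous on $X$.
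\end{corollary}

\begin{proof}
By compactness, $f\to0$ uniformly as $g\to0$. Apply Theorem~\ref{thm:Loj}(b) on $\{g\ne0\}$, with $w=\min\{1,|g|\}$. For the last assertion, apply the first one to $f(x)-f(y)$ and $|x-y|$ on $X\times X$.
\end{proof}

\subsection{Division and equations with constant coefficients}

\begin{theorem}\label{thm:division}
Let $P$ be a non-zero complex polynomial in $n$ variables, and let $T$ be a distribution of $\Ce$-class on $\R^n$. Then each of the equations
\[
P\cdot S=T,\qquad P(\partial)S=T
\]
has a solution $S$ of $\Ce$-class on $\R^n$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:tempered}, the Fourier transform reduces the second equation to one of the first kind. We solve the first by induction on the dimension $e$ of a closed subanalytic set $Z\supset\supp T$. The case $Z=\emptyset$ is trivial. Let $L$ bound the order of $T$.

Take an analytic cell decomposition of $Z$. After a permutation of the coordinates, a cell of dimension $e$ is the graph $x''=h(x')$ of an analytic subanalytic map on an open set $B\subset\R^e$. Let $k(x')$ be the order of vanishing at $z=0$ of the polynomial $z\mapsto P(x',h(x')+z)$. It takes finitely many values, its level sets are subanalytic, and the set $\{k=\infty\}$ has empty interior because $P\ne0$. (If $e=n$ there is no variable $z$, and $k$ is $0$ where $P\ne0$ and $\infty$ elsewhere.) Refine the decomposition so that $k$ is constant on each cell of dimension $e$. Let $Z'$ be the closure of the union of the cells of smaller dimension and the frontiers of all cells. Then $\dim Z'<e$, and $Z\setminus Z'$ is a finite disjoint union of graphs $M$ as above. Each $M$ is closed in $\Omega=\R^n\setminus Z'$, and $k$ is constant and finite on it.

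Fix $M$. Multiplication by $P(x',h(x')+z)$ is a well-defined injective linear map from $L$-jets to $(L+k)$-jets at $z=0$. Let $\Lambda(x')$ be its matrix. The entries of the left inverse $(\Lambda^*\Lambda)^{-1}\Lambda^*$ have analytic subanalytic real and imaginary parts on $B$. For $\varphi\in C_c^\infty(\Omega)$, apply this left inverse to the $(L+k)$-jet of $z\mapsto\varphi(x',h(x')+z)$. The result is a polynomial of degree at most $L$ in $z=x''-h(x')$, which we regard as a smooth function $D_M\varphi$ on $B\times\R^{n-e}$. It vanishes unless $x'$ lies in the projection of the compact set $M\cap\supp\varphi$. By construction, all derivatives of order at most $L$ of $D_M(P\varphi)-\varphi$ vanish on $M$.

The set $Z\setminus M$ is closed. By Lemma~\ref{lem:radius}, there is a positive subanalytic $C^L$ function $r$ on $B$ such that the tube $\{x'\in B,\ |z|\le r(x')\}$ does not meet $Z\setminus M$. Put $\chi_M=\chi_0(|z|^2/r(x')^2)$, where $\chi_0$ is a semi-algebraic $C^L$ function equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Extended by zero, $\chi_MD_M\varphi$ is a $C^L$ function whose support is compact and disjoint from $Z\setminus M$. The formula
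\[
\la S_0,\varphi\ra=\sum_M\la T,\chi_MD_M\varphi\ra
\]
defines a distribution on $\Omega$, and it is of $\Ce$-class by Lemma~\ref{lem:family}.

All derivatives of order at most $L$ of $\sum_M\chi_MD_M(P\varphi)-\varphi$ vanish on $Z$. A distribution of order at most $L$ supported in $Z$ annihilates every function in $C^L_c(\R^n)$ with this property \cite[Theorem~2.3.3]{Hor}. Hence $PS_0=T$ on $\Omega$.

By Theorem~\ref{thm:structure}, $S_0$ extends to a distribution $S_1$ of $\Ce$-class on $\R^n$. The distribution $T-PS_1$ is supported in $Z'$, and it is of $\Ce$-class by Lemma~\ref{lem:family}. By induction it equals $PS_2$ with $S_2$ of $\Ce$-class. Take $S=S_1+S_2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Functions of $\Ce$-class satisfy the upper bounds of {\L}ojasiewicz. As a result, the distributions of $\Ce$-class form a space of tempered distributions that is stable under the Fourier transform, extension from subanalytic open sets, and division by polynomials.

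Two questions are not settled here. First, our exponents come from resolution of singularities and are not explicit. For integrals with semi-algebraic phase and amplitude, is there a bound that is singly exponential in the number of variables? Second, the class can be enlarged by complex powers of subanalytic functions, as indicated in \cite{ACRS}. We expect the method to apply to this larger class, but we have not carried out the proof.

\end{document}
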